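\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Om}{\Omega}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\lip}{lip}

\begin{document}
\title{An exact chain rule and the Leibniz rule for $\BV$ functions
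in general metric measure spaces
\footnote{{\bf 2020 Mathematics Subject Classification}: 30L99, 26B30, 49Q15.
\hfill\break {\it Keywords\,}: function of bounded variation, Leibniz rule,
chain rule, metric measure space, median, jump part}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We establish a Leibniz rule for $\BV$ functions in every complete separable metric
measure space, with no doubling condition or Poincar\'e inequality. When these two
conditions do hold, the rule improves Lahti's inequality by lowering its weights, and
for nonnegative functions in Euclidean spaces it gives Vol'pert's weights. We deduce the
rule from an exact formula for the variation measure of $F(w)$, where $w$ is a vector
of $\BV$ functions and $F$ is any $C^1$ function. The formula shows that in every
metric measure space, jumps are measured as at the vertex of a weighted star.
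\end{abstract}

\section{Introduction}

For bounded functions $u,v\in\BV(\R^n)$, Vol'pert's product formula \cite{Vol} gives
\begin{equation}\label{eq:Volpert}
d\|D(uv)\|\le |\overline u|\,d\|Dv\|+|\overline v|\,d\|Du\|,
\end{equation}
where $\overline u:=(u^\wedge+u^\vee)/2$ is the mean of the lower and upper approximate
limits. The product formula is a case of his chain rule for $C^1$ functions of a $\BV$
map, which Ambrosio and Dal Maso \cite{ADM} extended to Lipschitz functions.

In metric spaces, such rules have mostly been studied in \emph{PI spaces}, that is,
complete spaces with a doubling measure and a $(1,1)$-Poincar\'e inequality; definitions
are given in Section \ref{sec:prelim}. Kinnunen, Korte, Shanmugalingam and Tuominen
\cite{KKST} obtained a Leibniz rule for bounded functions, with a multiplicative
constant. Lahti removed both the constant and the boundedness.

\begin{theorem}[{\cite[Theorem 1.3 and (1.4)]{L}}]\label{thm:Lahti}
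Let $X$ be a PI space, $\Om\subset X$ open, and $u,v\in L^1_\loc(\Om)$. If the measure on
the right below is finite, then $uv\in L^1_\loc(\Om)$ and
\begin{equation}\label{eq:Lahti}
d\|D(uv)\|\le |u|^\vee\,d\|Dv\|+|v|^\vee\,d\|Du\|\quad\text{on }\Om.
\end{equation}
\end{theorem}

He also gave an example in a PI space where \eqref{eq:Volpert} fails and
\eqref{eq:Lahti} is an equality. Later, Brena and Gigli \cite{BG1} proved Vol'pert's
chain rule, and with it \eqref{eq:Volpert}, in finite-dimensional RCD spaces. In general
metric measure spaces, the rules known to us require continuity \cite{BG2} or a
Lipschitz factor \cite[Lemma 4.5]{APS}.

Two questions remain. First, \eqref{eq:Lahti} can fail outside PI spaces
(Example \ref{ex:noPI}), so what should replace it? Second, \eqref{eq:Lahti} loses a
factor $2$ already for $u=v=\chi_E$ in $\R^n$, so is there a single rule that is exact
both there and in Lahti's example? We answer both with the weight
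\begin{equation}\label{eq:weight}
u^\sharp(x):=\int_\R\max\{|t|,u^\flat(x)\}\,d\rho^u_x(t).
\end{equation}
Here $\rho_x^u$ is the probability distribution of the levels of $u$ at $x$ that is given
by the coarea formula, and locally $u^\flat=\limsup_i|u_i|$, where $(u_i)$ is any sequence
of locally Lipschitz functions realizing the total variation of $u$. See Definition
\ref{def:weight}. The weight of $u$ does not depend on $v$. Our Leibniz rule is as follows.

\begin{theorem}\label{thm:main intro}
Let $X$ be a complete separable metric space with a Borel measure that is finite on
bounded sets. Let $\Om\subset X$ be open and $u,v\in\BV_\loc(\Om)$. Then
\[
\|D(uv)\|(W)\le\int_W u^\sharp\,d\|Dv\|+\int_W v^\sharp\,d\|Du\|
\quad\text{for every open }W\subset\Om.
\]
\end{theorem}

In a PI space one can arrange that $u^\sharp\le|u|^\vee$, and the rule then holds for all
$u,v\in L^1_\loc(\Om)$, so that it strengthens Theorem \ref{thm:Lahti} in its full
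generality (Corollary \ref{cor:PI}). That extension uses Theorem \ref{thm:Lahti} on the
set where $u$ or $v$ is not locally $\BV$; outside PI spaces we only treat $\BV_\loc$
functions. For nonnegative functions in $\R^n$ one can arrange that $u^\sharp=\overline u$
(Remark \ref{rmk:gain}). Example \ref{ex:sharp} gives equality for every level
distribution that a nonnegative function can have at a typical jump point of a PI space.

Theorem \ref{thm:main intro} follows from an identity, which for $F(y)=y_1y_2$ computes
$\|D(uv)\|$ exactly.

\begin{theorem}\label{thm:chain intro}
Let $X$ and $\Om$ be as in Theorem \ref{thm:main intro}, let $w\in\BV_\loc(\Om)^n$, and let
$\nu:=\sum_k\|Dw_k\|$. For $\nu$-a.e. $x$ there is a functional $N_x$ of one of the two forms
\[
N_x(F)=\inf_{c\in\R}\int|F-c|\,d\sigma_x,\qquad
N_x(F)=\Phi_x(\nabla F(z_x))+\int|F-F(z_x)|\,d\sigma_x,
\]
where $\sigma_x$ is a measure and $\Phi_x$ a seminorm on $\R^n$, and $z_x\in\R^n$, such that
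\[
\|DF(w)\|(W)=\int_W N_x(F)\,d\nu(x)
\]
for every $F\in C^1(\R^n)$ and every open $W\subset\Om$.
\end{theorem}

In a PI space the jump term becomes a finite sum over the approximate cluster values of
$w$, weighted by perimeter densities (Theorem \ref{thm:chain PI}). As far as we know, the
formula is new in that setting too. It also shows that the PI spaces in which
\eqref{eq:Volpert} holds are exactly those with the two-sidedness property of \cite{BPR}
(Corollary \ref{cor:two-sided}).

As in \cite{KKST,L}, we start by multiplying one $\BV$ function by Lipschitz
approximations of another. We then record the distribution of the values of $w$ under the
gradients of these approximations, a device related to the liftings of the Euclidean
theory \cite{RS}. This gives one inequality for the seminorm
$F\mapsto d\|DF(w)\|/d\nu$ at almost every point, and we show in Section \ref{sec:chain}
that this inequality determines the form of the seminorm. The resulting splitting into a
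local and a jump term resembles the Beurling--Deny formula \cite{FOT}. The passage from
polynomials to $C^1$ functions by density is also used in \cite{BG1}.

\section{Preliminaries}\label{sec:prelim}

Here we fix the notation, list the known facts that we use, and define the weights.

We always assume that $(X,d)$ is complete and separable and that $\mu$ is a Borel measure
on $X$, finite on bounded sets. The letters $\Om,W,V$ denote open subsets of $X$, and
functions are taken to be Borel. Local properties, including convergence in $L^1_\loc$,
are required in some neighborhood of each point. We let $0\cdot\infty=0$ and write
$u_M:=\min\{M,\max\{-M,u\}\}$. The pointwise Lipschitz constant of $f$ is
$\lip f(x):=\limsup_{x'\to x}|f(x')-f(x)|/d(x',x)$, and zero at isolated points.

For $u\in L^1_\loc(\Om)$ and $W\subset\Om$, let
\[
\|Du\|(W):=\inf\Big\{\liminf_{i\to\infty}\int_W\lip u_i\,d\mu:\
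u_i\in\liploc(W),\ u_i\to u\text{ in }L^1_\loc(W)\Big\}.
\]
Using minimal weak upper gradients, as in \cite{L}, gives the same quantity \cite{AD,APS}.
We write $u\in\BV(W)$ if $u\in L^1(W)$ and $\|Du\|(W)<\infty$, and
$P(E,\cdot):=\|D\chi_E\|$. The following facts come from \cite{M,AD}, and are collected in
this generality in \cite[Section 2]{BNP}. The formula
$\|Du\|(A):=\inf_{W\supset A}\|Du\|(W)$ defines a Borel measure on $\Om$. It is subadditive
and absolutely homogeneous in $u$, and it does not increase when $u$ is composed with a
$1$-Lipschitz function. On open sets it is lower semicontinuous under $L^1$-convergence.
For $u\in\BV_\loc(\Om)$ and Borel $A\subset\Om$ the coarea formula holds, with a Borel
integrand:
\begin{equation}\label{eq:coarea}
\|Du\|(A)=\int_\R P(\{u>t\},A)\,dt.
\end{equation}
By lower semicontinuity and exhaustion of $W$,
\begin{equation}\label{eq:truncation}
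\|Du\|(W)=\sup_{M>0}\|Du_M\|(W).
\end{equation}
A product of $\BV$ functions need not be locally integrable, and so we take
\eqref{eq:truncation} as the definition of $\|Du\|(W)$ for any other real-valued $u$.

Let $W$ be bounded and $u\in\BV(W)$. We call $(u_i)\subset\liploc(W)$ an
\emph{optimal sequence} for $u$ in $W$ if $u_i,\lip u_i\in L^1(W)$, $u_i\to u$ in $L^1(W)$,
and $\int_W\lip u_i\,d\mu\to\|Du\|(W)$. The next two lemmas are standard.

\begin{lemma}\label{lem:optimal}
Let $W$ be bounded and $u\in\BV(W)$. Then $u$ has an optimal sequence in $W$, with values
in any given closed interval containing the values of $u$. Every optimal sequence $(u_i)$
has the following properties.
\begin{enumerate}[(a)]
\item $\lip u_i\,d\mu\to d\|Du\|$ narrowly, that is, against bounded continuous functions on
$W$. Thus $(u_i)$ is optimal in each $V\subset W$ with $\|Du\|(W\cap\partial V)=0$.
\item If $\widetilde u_i$ is a convex combination of $u_i,u_{i+1},\ldots$, then
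$(\widetilde u_i)$ is optimal.
\item $(\arctan u_i)$ is optimal for $\arctan u$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is bounded, truncated approximating sequences converge in $L^1(W)$ because
$\mu(W)<\infty$, and a diagonal argument gives existence. In general, approximate $u$ by
$u_M$ first. Since $\|Du\|(V)\le\liminf_i\int_V\lip u_i\,d\mu$ for all $V\subset W$ and the
total masses converge, (a) follows from the portmanteau theorem. Convexity of $\lip$ gives
(b). For (c), note that $\lip(\arctan u_i)+\lip(u_i-\arctan u_i)\le\lip u_i$, and so
\[
\limsup_{i\to\infty}\int_W\lip(\arctan u_i)\,d\mu
\le\|Du\|(W)-\|D(u-\arctan u)\|(W)\le\|D\arctan u\|(W).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:elementary}
Let $W$ be bounded. If $w\in\BV(W)^n$ takes values in a product $Y$ of closed intervals and
$F\in C^1(\R^n)$ has bounded gradient on $Y$, then
\begin{equation}\label{eq:crude chain}
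\|DF(w)\|\le\sum_{k=1}^n\sup_Y|\partial_kF|\,\|Dw_k\|.
\end{equation}
In particular, for bounded $f,h\in\BV(W)$,
\begin{equation}\label{eq:crude product}
\|D(fh)\|\le\|f\|_\infty\|Dh\|+\|h\|_\infty\|Df\|.
\end{equation}
If moreover $f\in\liploc(W)$ and $\lip f\in L^1(W)$, then
\begin{equation}\label{eq:Lip product}
d\|D(fh)\|\le|f|\,d\|Dh\|+|h|\lip f\,d\mu.
\end{equation}
\end{lemma}

\begin{proof}
By outer regularity it suffices to consider open sets $V\subset W$. For
\eqref{eq:crude chain}, insert into $F$ optimal sequences for the $w_k$ in $V$, with values
in the given intervals. For \eqref{eq:Lip product}, take a uniformly bounded optimal
sequence $(h_i)$ for $h$ in $V$ that converges a.e. Integrate
$\lip(fh_i)\le|f|\lip h_i+|h_i|\lip f$ over $V$, and use Lemma \ref{lem:optimal}(a) and
dominated convergence.
\end{proof}

\begin{definition}\label{def:weight}
Let $u\in\BV_\loc(\Om)$. By \eqref{eq:coarea}, the measure $P(\{u>t\},dx)\,dt$ on
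$\Om\times\R$ has first marginal $\|Du\|$. Choose a Borel family $(\rho^u_x)_{x\in\Om}$ of
probability measures on $\R$ that disintegrates it:
\begin{equation}\label{eq:disintegration}
P(\{u>t\},dx)\,dt=\rho^u_x(dt)\,\|Du\|(dx).
\end{equation}
Choose also countably many bounded open sets $W_j\subset\Om$ covering $\Om$, with
$u\in\BV(W_j)$, and an optimal sequence $(u_{j,i})_i$ for $u$ in each $W_j$. Let
\[
u^\flat(x):=\inf_{j:\,x\in W_j}\limsup_{i\to\infty}|u_{j,i}(x)|,
\]
and define the Borel function $u^\sharp\colon\Om\to[0,\infty]$ by \eqref{eq:weight}.
\end{definition}

Theorem \ref{thm:main intro} holds for every such choice.

The rest of this section is needed only for the results on PI spaces. We say that $X$ is a
\emph{PI space} if there are constants $C_d,C_P,\lambda_P\ge1$ such that
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r)),\qquad
\int_{B(x,r)}|f-f_{B(x,r)}|\,d\mu\le C_Pr\int_{B(x,\lambda_Pr)}g\,d\mu
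\]
for all balls, all $f\in L^1_\loc(X)$, and all upper gradients $g$ of $f$. Here $f_{B(x,r)}$
is the mean value. We denote by $\HH$ the codimension one Hausdorff measure, built from the
gauge $\mu(B(x,r))/r$. The upper and lower densities of $E$ at $x$ are the upper and lower
limits of $\mu(E\cap B(x,r))/\mu(B(x,r))$ as $r\to0$, and $\partial^*E$ is the set where both
$E$ and its complement have positive upper density. Further, $u^\vee(x)$ is the infimum of
those $t$ for which $\{u>t\}$ has density zero at $x$, $u^\wedge:=-(-u)^\vee$, and
$S_u:=\{u^\wedge<u^\vee\}$. Note that $|u|^\vee=\max\{u^\vee,-u^\wedge\}$.

\begin{theorem}\label{thm:PI facts}
In a PI space there are constants $\alpha,\gamma\in(0,1]$ such that the following hold.
\begin{enumerate}[(a)]
\item {\rm(\cite[Theorems 5.3 and 5.4]{A}, \cite[Theorem 4.6]{AMP})} If
$\chi_E\in\BV_\loc(\Om)$, then $P(E,\cdot)=\theta_E\,\HH|_{\partial^*E}$ on $\Om$ with
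$\alpha\le\theta_E\le C_d$, and $E$ has lower density at least $\gamma$ at $\HH$-a.e. point
of $\partial^*E\cap\Om$.
\item {\rm(\cite[Lemma 3.2]{KKST})} If $u\in\BV_\loc(\Om)$, then $|u|^\vee<\infty$
$\HH$-a.e. in $\Om$.
\item {\rm(\cite[Theorem 3.2]{L-SP})} Every optimal sequence for $u$ in $W$ has a subsequence
with $u^\wedge\le\liminf_iu_i\le\limsup_iu_i\le u^\vee$ $\HH$-a.e. in $W$.
\end{enumerate}
\end{theorem}

Let $u\in\BV_\loc(\Om)$ in a PI space. A point $x$ lies in $\partial^*\{u>t\}$ if
$u^\wedge(x)<t<u^\vee(x)$, and only if $u^\wedge(x)\le t\le u^\vee(x)$. Hence $\HH$ is
$\sigma$-finite on $S_u$, and the measure \eqref{eq:disintegration} is carried by
$\{(x,t):u^\wedge(x)\le t\le u^\vee(x)\}$. Let $S\subset\Om$ be any Borel set on which $\HH$
is $\sigma$-finite. By (a) and Fubini's theorem, on $S\times\R$ the measure
\eqref{eq:disintegration} lies between $\alpha$ and $C_d$ times
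$\chi_{\{u^\wedge(x)<t<u^\vee(x)\}}\,d\HH(x)\,dt$. It follows that
\begin{equation}\label{eq:null sets}
\|Du\|\ll\HH,\qquad\HH|_{S_u}\ll\|Du\|,\qquad
\|Du\|(S\setminus S_u)=0,\qquad\|Du\|(\{|u|^\vee=0\})=0.
\end{equation}
It also follows that $\rho^u_x=\delta_{u^\vee(x)}$ for $\|Du\|$-a.e. $x\notin S_u$, and that
\begin{equation}\label{eq:rho on jump}
\frac{\alpha}{C_d}\,\ell_x\le\rho_x^u\le\frac{C_d}{\alpha}\,\ell_x
\quad\text{for $\HH$-a.e. }x\in S_u,
\end{equation}
where $\ell_x$ is the uniform probability measure on $[u^\wedge(x),u^\vee(x)]$.

\medskip
\emph{The space $X$ is not assumed to be a PI space unless this is stated.}

\section{The chain rule for the variation measure}\label{sec:chain}

This section contains the proof of Theorem \ref{thm:chain intro}. Let
$Q:=[-\pi/2,\pi/2]^n$, and let $C^1(Q)$ consist of the restrictions of functions in
$C^1(\R^n)$. We write $y_k$ for the coordinate functions and $e_k$ for the standard basis.

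\begin{definition}
Let $Y=Q$ or $Y=\R^n$. A \emph{star functional} on $Y$ is a map
$N\colon C^1(Y)\to[0,\infty]$ together with a representation of one of the following kinds.
\begin{itemize}
\item \emph{Free}: $N(F)=\inf_{c\in\R}\int|F-c|\,d\sigma$, where $\sigma$ is a finite Borel
measure on $Y$. A \emph{median} of $F$ is a number $c$ such that $\{F>c\}$ and $\{F<c\}$ both
have measure at most $\sigma(Y)/2$.
\item \emph{Pinned}: $N(F)=\Phi(\nabla F(z))+\int|F-F(z)|\,d\sigma$, where $z\in Y$, $\Phi$ is
a seminorm on $\R^n$, and $\sigma$ is a Borel measure on $Y\setminus\{z\}$ with
$\int\min\{1,|y-z|\}\,d\sigma<\infty$. The only \emph{median} of $F$ is $F(z)$.
\end{itemize}
\end{definition}

In the free case the medians attain the infimum, and if it is finite they are the only
minimizers. Thus, letting $\Phi:=0$ in the free case, we always have
\begin{equation}\label{eq:median formula}
N(F)=\Phi(\nabla F(z))+\int|F-c|\,d\sigma\quad\text{for every median $c$ of $F$.}
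\end{equation}
The medians of $F$ form a nonempty closed interval. If $c$ is one of them and
$\phi\in C^1(\R)$ is nondecreasing, then $\phi(c)$ is a median of $\phi\circ F$.

We begin with a criterion that does not involve the space $X$.

\begin{lemma}\label{lem:abstract}
Let $N$ be a seminorm on $C^1(Q)$ with $N(F)\le\|\nabla F\|_\infty$. Call $c\in\R$ a
\emph{center} of $F$ if there is a Borel measure $\lambda$ on $Q$ such that
\begin{equation}\label{eq:center}
\lambda(Q)=N(F)\quad\text{and}\quad N((F-c)H)\le\int_Q|H|\,d\lambda
\quad\text{for all }H\in C^1(Q).
\end{equation}
If every $F\in C^1(Q)$ has a center, then $N$ can be represented as a star functional in
such a way that all centers are medians.
\end{lemma}

\begin{proof}
Note that $N$ vanishes on constants. Let $(F,c,\lambda)$ satisfy \eqref{eq:center}. If
$H\in C^1(Q)$ and $0\le H\le1$, then
\[
N(F)\le N((F-c)H)+N((F-c)(1-H))\le\int H\,d\lambda+\int(1-H)\,d\lambda=N(F).
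\]
Both inequalities are therefore equalities, and by homogeneity
\begin{equation}\label{eq:center equality}
N((F-c)H)=\int|H|\,d\lambda\quad\text{whenever $H$ does not change sign.}
\end{equation}

Consider the Radon measure $|F-c|^{-1}\lambda$ on the relatively open set $\{F\ne c\}$. If
$G\in C^1(Q)$ has compact support in this set, the choice $H=G/(F-c)$ gives
$N(G)\le\int|G|\,|F-c|^{-1}\,d\lambda$. By \eqref{eq:center equality}, equality holds if
$G\ge0$ is supported in $\{F>c\}$ or in $\{F<c\}$. So the measure is locally determined by
$N$, and the measures given by two triples $(F,c,\lambda)$ agree where both are defined.
Together they define a Radon measure $\sigma$ on the union $R$ of all the sets $\{F\neq c\}$.
A partition of unity gives
\begin{equation}\label{eq:upper sigma}
N(G)\le\int|G|\,d\sigma\quad\text{for $G\in C^1(Q)$ with compact support in $R$,}
\end{equation}
and by construction, every triple satisfies
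\begin{equation}\label{eq:lower sigma}
|F-c|\,d\sigma\le d\lambda\quad\text{on }R.
\end{equation}
Each $F\in C^1(Q)$ is constant on $Q\setminus R$, where it equals any of its centers. Hence
$Q\setminus R$ has at most one point.

Suppose that $R=Q$. Then $\sigma$ is finite. For a center $c$ of $F$ and any $c'\in\R$,
\eqref{eq:lower sigma} and \eqref{eq:upper sigma} give
\[
\int|F-c|\,d\sigma\le N(F)=N(F-c')\le\int|F-c'|\,d\sigma.
\]
Thus $N$ is free and $c$ is a median.

Suppose that $R=Q\setminus\{z\}$. Then the only center of $F$ is $c=F(z)$, and
\eqref{eq:lower sigma} for the coordinate functions gives $\int|y-z|\,d\sigma<\infty$. Take
$\psi_r\in C^1_c(B(z,r))$ with $0\le\psi_r\le1$, $\psi_r=1$ near $z$, and
$|\nabla\psi_r|\le2/r$. By \eqref{eq:center equality}, \eqref{eq:upper sigma} and
\eqref{eq:lower sigma},
\[
\int(1-\psi_r)\,d\lambda=N((F-c)(1-\psi_r))\le\int(1-\psi_r)|F-c|\,d\sigma
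\le\int(1-\psi_r)\,d\lambda.
\]
Letting $r\to0$, we get $\lambda(R)=\int|F-F(z)|\,d\sigma$. Also by
\eqref{eq:center equality},
\[
\lambda(\{z\})=\lim_{r\to0}N((F-F(z))\psi_r)=:L(F).
\]
The limit $L$ is a seminorm. If $\nabla F(z)=0$, then
$\|\nabla((F-F(z))\psi_r)\|_\infty\to0$, so that $L(F)=0$. Hence $L(F)=\Phi(\nabla F(z))$ for
a seminorm $\Phi$ on $\R^n$. Since $N(F)=\lambda(\{z\})+\lambda(R)$, the functional $N$ is
pinned.
\end{proof}

Next we show that optimal sequences produce centers.

\begin{proposition}\label{prop:bounded}
Let $w\in\BV_\loc(\Om)^n$ take values in $Q$, and let $\nu\ge\sum_k\|Dw_k\|$ be a locally
finite Borel measure on $\Om$. Then there are star functionals $N_x$ on $Q$, defined for
$\nu$-a.e. $x$, such that the following hold for every $F\in C^1(Q)$.
\begin{enumerate}[(a)]
\item $d\|DF(w)\|=N_x(F)\,d\nu$.
\item If $(f_i)$ is a uniformly bounded optimal sequence for $F(w)$ in some $W\subset\Om$,
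then for $\nu$-a.e. $x\in W$ the function $F$ has a median $c$ with respect to $N_x$ such
that $|c|\le\limsup_i|f_i(x)|$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathcal P$ be the countable set of polynomials with rational coefficients, which is
dense in $C^1(Q)$. By \eqref{eq:crude chain}, $\|DF(w)\|\le\|\nabla F\|_\infty\nu$. For
$F\in\mathcal P$ let $N_x(F)$ be a Borel density of $\|DF(w)\|$ with respect to $\nu$. Outside
one $\nu$-null set, $N_x$ is subadditive and absolutely $\mathbb Q$-homogeneous on
$\mathcal P$, and $N_x(F)\le\|\nabla F\|_\infty$. It then extends by continuity to a seminorm
on $C^1(Q)$ with the same bound. The measures $\|DF(w)\|$ and $\|DG(w)\|$ differ by at most
$\|\nabla(F-G)\|_\infty\nu$, and so (a) holds for all $F\in C^1(Q)$.

Let $F$, $W$ and $(f_i)$ be as in (b), and let $f:=F(w)$. We claim that for $\nu$-a.e.
$x\in W$,
\begin{equation}\label{eq:claim}
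\text{$F$ has a center $c(x)$ with respect to $N_x$, with }
|c(x)|\le\limsup_{i\to\infty}|f_i(x)|.
\end{equation}
We can cover $W$ by countably many balls in $W$ that have finite $\nu$-measure and
$\nu$-null boundary. So by Lemma \ref{lem:optimal}(a) we may assume that $\nu(W)<\infty$. The
sequence $(f_i)$ is then bounded in $L^2(W,\nu)$. By Mazur's lemma, suitable convex
combinations of its tails converge $\nu$-a.e. to a Borel function $c$, and
$|c|\le\limsup_i|f_i|$ $\nu$-a.e. They form an optimal sequence by Lemma
\ref{lem:optimal}(b), and we denote them again by $f_i$.

Let $\Lambda_i$ be the image of $\lip f_i\,d\mu$ under the map $x\mapsto(x,w(x))\in W\times Q$.
The first marginals converge narrowly to $\|Df\|$ on the Polish space $W$, so they are
tight. As $Q$ is compact, $(\Lambda_i)$ is tight as well. By Prokhorov's theorem, a
subsequence converges narrowly to a measure $\Lambda$, whose first marginal is
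$N_x(F)\,d\nu$. Disintegrate it as
\[
\Lambda(dx,dy)=\lambda_x(dy)\,\nu(dx),\qquad\lambda_x(Q)=N_x(F).
\]
Let $H\in\mathcal P$, $q\in\mathbb Q$ and $h:=H(w)$, and let $\eta\ge0$ be bounded and
continuous on $W$. We have $(f_i-q)h\to(f-q)h$ in $L^1(W)$. Lower semicontinuity on the open
sets $\{\eta>t\}$, Fatou's lemma in $t$, and \eqref{eq:Lip product} give, along the
subsequence,
\begin{align*}
\int_W\eta\,d\|D((f-q)h)\|
&\le\liminf_{i\to\infty}\Big(\int_W\eta\,|f_i-q|\,d\|Dh\|
+\int_{W\times Q}\eta(x)|H(y)|\,d\Lambda_i\Big)\\
&=\int_W\eta(x)\Big(|c(x)-q|\,N_x(H)+\int_Q|H|\,d\lambda_x\Big)\,d\nu(x).
\end{align*}
Since $\eta$ is arbitrary, for $\nu$-a.e. $x\in W$ we have
\begin{equation}\label{eq:key}
N_x((F-q)H)\le|c(x)-q|\,N_x(H)+\int_Q|H|\,d\lambda_x
\quad\text{for all }H\in\mathcal P,\ q\in\mathbb Q.
\end{equation}
Letting $q\to c(x)$ and using the density of $\mathcal P$, we obtain \eqref{eq:center}. This
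proves \eqref{eq:claim}.

Apply \eqref{eq:claim} to each $F\in\mathcal P$, on a countable cover of $\Om$, with optimal
sequences bounded by $\|F\|_\infty$. We find that for $\nu$-a.e. $x$, every $F\in\mathcal P$
has a center of modulus at most $\|F\|_\infty$. Fix such an $x$. Given $F\in C^1(Q)$, take
$F_j\in\mathcal P$ converging to $F$ in $C^1(Q)$, with such centers $c_j$ and corresponding
measures $\lambda_j$. Along a subsequence $c_j$ converges and $\lambda_j$ converges weakly* on
the compact set $Q$, and \eqref{eq:center} passes to the limit. Thus every $F\in C^1(Q)$ has
a center. By Lemma \ref{lem:abstract}, $N_x$ is a star functional and \eqref{eq:claim}
gives (b).
\end{proof}

We can now prove Theorem \ref{thm:chain intro}, together with a bound on the medians.

\begin{theorem}\label{thm:chain}
Let $w\in\BV_\loc(\Om)^n$ and $\nu:=\sum_k\|Dw_k\|$. There are star functionals $N_x$ on
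$\R^n$, defined for $\nu$-a.e. $x$, such that for every $F\in C^1(\R^n)$ the function
$x\mapsto N_x(F)$ is $\nu$-measurable and
\begin{equation}\label{eq:chain}
\|DF(w)\|(W)=\int_WN_x(F)\,d\nu(x)\quad\text{for every open }W\subset\Om.
\end{equation}
Moreover, for each $k$ and each choice of $w_k^\flat$, at $\nu$-a.e. $x$ the function $y_k$
has a median $a$ with $|a|\le w_k^\flat(x)$.
\end{theorem}

\begin{proof}
Let $T(y):=(\arctan y_1,\ldots,\arctan y_n)$, a diffeomorphism of $\R^n$ onto the interior
$Q^\circ$ of $Q$. Proposition \ref{prop:bounded}, applied to $T(w)$ and $\nu$, gives star
functionals $\widehat N_x$ on $Q$, with data $\widehat\sigma,\widehat z,\widehat\Phi$. For
$F\in C_c^1(\R^n)$ let $\widehat F\in C^1(Q)$ be the zero extension of $F\circ T^{-1}$, so that
$d\|DF(w)\|=\widehat N_x(\widehat F)\,d\nu$.

Take $\eta_l\in C^1_c(\R^n)$ with $0\le\eta_l\le1$, $\eta_l=1$ on $B(0,l)$, and
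$|\nabla\eta_l|\le1/l$. By \eqref{eq:crude chain},
\begin{equation}\label{eq:cutoff}
\|D\eta_l(w)\|\le\nu/l.
\end{equation}
Thus $\widehat N_x(\widehat\eta_l)\to0$ for $\nu$-a.e. $x$, while
$\widehat\eta_l\to\chi_{Q^\circ}$ pointwise. In the free case this gives
$\min\{\widehat\sigma(Q^\circ),\widehat\sigma(\partial Q)\}=0$. In the pinned case Fatou's
lemma gives $\chi_{Q^\circ}=\chi_{Q^\circ}(\widehat z)$ $\widehat\sigma$-a.e. So
$\widehat\sigma$, together with $\widehat z$ in the pinned case, is carried either by
$Q^\circ$ or by $\partial Q$. If it is carried by $Q^\circ$, let $N_x$ be of the same kind as
$\widehat N_x$, with
\[
\sigma:=(T^{-1})_\#\widehat\sigma,\qquad z:=T^{-1}(\widehat z),\qquad
\Phi(\xi):=\widehat\Phi(DT(z)^{-1}\xi).
\]
Otherwise let $N_x$ be free with $\sigma=0$. Either way $N_x(F)=\widehat N_x(\widehat F)$ for
$F\in C_c^1(\R^n)$, and so $d\|DF(w)\|=N_x(F)\,d\nu$ for these $F$.

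For other $F$ it suffices, by exhaustion, to prove \eqref{eq:chain} when $W$ is bounded and
$\nu(W)<\infty$. First let $F$ be bounded. For large $l$,
\[
|N_x(\eta_lF)-N_x(F)|\le\|F\|_\infty\,\sigma(\R^n\setminus B(0,l))\to0.
\]
For large $m$ we have $\eta_lF=\eta_l\cdot\eta_mF$, and then \eqref{eq:crude product} and
\eqref{eq:cutoff} give $N_x(\eta_lF)\le N_x(\eta_mF)+\|F\|_\infty/l$ for $\nu$-a.e. $x$.
Letting $m\to\infty$, we get $N_x(\eta_lF)\le N_x(F)+\|F\|_\infty/l$. By lower semicontinuity,
\[
\|DF(w)\|(W)\le\liminf_{l\to\infty}\int_WN_x(\eta_lF)\,d\nu\le\int_WN_x(F)\,d\nu.
\]
Conversely, if $\|DF(w)\|(W)<\infty$, then Fatou's lemma, \eqref{eq:crude product} and
\eqref{eq:cutoff} give
\[
\int_WN_x(F)\,d\nu\le\liminf_{l\to\infty}\|D(\eta_l(w)F(w))\|(W)\le\|DF(w)\|(W).
\]

Now let $F$ be arbitrary and $f:=F(w)$. For $M\in\N$ take $\tau_M\in C^1(\R)$ with
$\tau_M(0)=0$ and $\chi_{[-M,M]}\le\tau_M'\le\chi_{[-M-1,M+1]}$. Then
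$\|Df_M\|\le\|D\tau_M(f)\|\le\|Df_{M+1}\|$, and so $\|D\tau_M(f)\|(W)\to\|Df\|(W)$ by
\eqref{eq:truncation}. If $c$ is a median of $F$, then by \eqref{eq:median formula}
\[
N_x(\tau_M\circ F)=\tau_M'(c)\,\Phi(\nabla F(z))+\int|\tau_M(F)-\tau_M(c)|\,d\sigma
\nearrow N_x(F).
\]
Monotone convergence proves \eqref{eq:chain}. Measurability is preserved in both limits.

Finally, let $(u_i)$ be one of the countably many optimal sequences defining $w_k^\flat$, in a
set $W$. By Lemma \ref{lem:optimal}(c) and Proposition \ref{prop:bounded}(b), for $\nu$-a.e.
$x\in W$ the function $y_k$ has a median $c$ with respect to $\widehat N_x$ such that
$|c|\le\limsup_i\arctan|u_i(x)|$. If $N_x$ is free with $\sigma=0$, then $0$ is a median of
$y_k$ with respect to $N_x$. Otherwise $|c|<\pi/2$, and $\tan c$ is such a median. So the
median of least modulus is bounded by $\limsup_i|u_i(x)|$ for each of the sequences, and
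hence by $w_k^\flat(x)$.
\end{proof}

We write $\sigma_x,z_x,\Phi_x$ for the data of $N_x$. When $\nabla F$ is bounded, both sides
of \eqref{eq:chain} are locally finite measures, and so they agree on Borel sets. In
particular,
\begin{equation}\label{eq:coordinates}
d\|Dw_k\|=N_x(y_k)\,d\nu,\qquad\sum_{k=1}^nN_x(y_k)=1\quad\text{for $\nu$-a.e. }x.
\end{equation}
The data are related to the level distributions as follows.

\begin{lemma}\label{lem:levels}
In Theorem \ref{thm:chain}, for $\nu$-a.e. $x$, every median $a$ of $y_k$, and every Borel
function $\psi\colon\R\to[0,\infty)$, we have
\[
N_x(y_k)\int_\R\psi\,d\rho_x^{w_k}
=\psi(a)\,\Phi_x(e_k)+\int\Big|\int_a^{y_k}\psi(t)\,dt\Big|\,d\sigma_x(y).
\]
\end{lemma}

\begin{proof}
Each side is the integral of $\psi$ against a measure on $\R$ of mass $N_x(y_k)\le1$. So it
suffices to consider a countable dense family of nonnegative $\psi\in C_c(\R)$. Let
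$\Psi'=\psi$. By \eqref{eq:median formula}, the right-hand side equals $N_x(\Psi(y_k))$ for
every median $a$, and this is the density of $\|D\Psi(w_k)\|$. By \eqref{eq:coarea} and a
change of variables, $\|D\Psi(w_k)\|=\int\psi(t)P(\{w_k>t\},\cdot)\,dt$. By
\eqref{eq:disintegration} and \eqref{eq:coordinates}, the density of this measure is the
left-hand side.
\end{proof}

In a PI space the data can be identified. Let $S_w:=\bigcup_kS_{w_k}$, and outside $S_w$ let
$\widetilde w:=(w_1^\vee,\ldots,w_n^\vee)$. Let $K(x)$ be the closed set of those $\xi\in\R^n$
for which $w^{-1}(B(\xi,r))$ has positive upper density at $x$ for all $r>0$. The bound on
the size of $K(x)$ below is a known consequence of Theorem \ref{thm:PI facts}(a); compare
\cite[Section 2]{BNP}.

\begin{theorem}\label{thm:chain PI}
Suppose in Theorem \ref{thm:chain} that $X$ is a PI space. For $\HH$-a.e. $x\in S_w$ the set
$K(x)$ has between $2$ and $1/\gamma$ points, and there are numbers
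$\theta(x,\xi)\in[\alpha,C_d]$, $\xi\in K(x)$, such that for all $F\in C^1(\R^n)$,
\[
N_x(F)\,d\nu=
\begin{cases}
\Phi_x(\nabla F(\widetilde w(x)))\,d\nu&\text{on }\Om\setminus S_w,\\[1mm]
\displaystyle\min_{c\in\R}\sum_{\xi\in K(x)}\theta(x,\xi)\,|F(\xi)-c|\,d\HH&\text{on }S_w.
\end{cases}
\]
\end{theorem}

\begin{proof}
By \eqref{eq:coarea} there is a countable dense set of levels $t$ for which all the sets
$\{w_k>t\}$ and $\{w_k<t\}$ have locally finite perimeter in $\Om$, and finite perimeter if
$\nu(\Om)<\infty$. Let $\mathcal I$ be the family of bounded open boxes in $\R^n$ with faces at
these levels. By \eqref{eq:crude product}, the sets $E_I:=w^{-1}(I)$, $I\in\mathcal I$, have
the same property. By Theorem \ref{thm:PI facts}(a), at $\HH$-a.e. $x$ each $E_I$ has either
density zero or lower density at least $\gamma$. At such points $\#K(x)\le1/\gamma$.

For each pair $I'\Subset I$ in $\mathcal I$, fix $\zeta=\zeta_{I',I}\in C_c^1(I)$ with
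$\zeta=1$ on $I'$. The preimage under $w$ of a compact set disjoint from $K(x)$ has density
zero at $x$. So by the last part of \eqref{eq:null sets}, for $\nu$-a.e. $x$ we have
\[
N_x(\zeta)=N_x(y_1\zeta)=\dots=N_x(y_n\zeta)=0\quad\text{whenever }
\overline I\cap K(x)=\emptyset.
\]
Let $\Sigma_x$ be the support of $\sigma_x$, with $z_x$ added in the pinned case. We claim that
$\Sigma_x\subset K(x)$. If $\xi\in\Sigma_x\setminus K(x)$, take arbitrarily small boxes with
$\xi\in I'$ and $\overline I\cap K(x)=\emptyset$. Since $N_x(\zeta)=0$, the function $\zeta$ is
constant on $\Sigma_x$, and hence $\Sigma_x=\{\xi\}$. But then $N_x(y_k)=N_x(y_k\zeta)=0$ for
all $k$, contradicting \eqref{eq:coordinates}.

If $x\notin S_w$, then $K(x)\subset\{\widetilde w(x)\}$. As $N_x\ne0$, the functional must be
pinned, with $z_x=\widetilde w(x)$ and $\sigma_x=0$. This is the first formula.

On $S_w$ the measures $\nu$ and $\HH$ are $\sigma$-finite and have the same null sets. By
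\eqref{eq:null sets} and \eqref{eq:rho on jump}, the measure $N_x(y_k)\rho_x^{w_k}$ has no
atoms for a.e. $x\in S_w$. Lemma \ref{lem:levels} with $\psi=\chi_{\{a\}}$ then gives
$\Phi_x(e_k)=0$ for all $k$, so that $\Phi_x=0$. Also, $\sigma_x$ is a finite sum of atoms in
$K(x)$. In the pinned case, add an atom at $z_x$ of mass $\sigma_x(\R^n)$. In the free case,
if one atom outweighs all the others together, lower its mass to their sum. In either case
the value of $F$ at the modified atom is a median, and so
\[
N_x(F)=\min_{c\in\R}\sum_{\xi\in K(x)}m(x,\xi)\,|F(\xi)-c|,
\]
where no $m(x,\xi)\ge0$ exceeds the sum of the others. Since $N_x\ne0$, we have $\#K(x)\ge2$.
The second formula holds with $\theta(x,\xi):=m(x,\xi)\frac{d\nu}{d\HH}(x)$.

To identify these numbers, take $I'\Subset I$ with $\xi\in I'$ and
$\overline I\cap K(x)=\{\xi\}$. Then $m(x,\xi)=N_x(\zeta)$, $x\in\partial^*E_I$, and
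$|\zeta(w)-\chi_{E_I}|^\vee(x)=0$. On the set where the last equality holds,
$\|D\zeta(w)\|=P(E_I,\cdot)$ by \eqref{eq:null sets} and subadditivity. There are only
countably many pairs of boxes, and so for $\HH$-a.e. $x\in S_w$ we get
$\theta(x,\xi)=\theta_{E_I}(x)\in[\alpha,C_d]$.
\end{proof}

\section{Proof of the Leibniz rule}

We now deduce Theorem \ref{thm:main intro}, whose statement we repeat, and then turn to PI
spaces and to examples.

\begin{theorem}\label{thm:main}
Let $u,v\in\BV_\loc(\Om)$, and let $u^\sharp,v^\sharp$ be given by Definition
\ref{def:weight}. Then
\begin{equation}\label{eq:main}
\|D(uv)\|(W)\le\int_Wu^\sharp\,d\|Dv\|+\int_Wv^\sharp\,d\|Du\|
\quad\text{for every open }W\subset\Om.
\end{equation}
\end{theorem}

\begin{proof}
We first note that all real numbers $s,t,a,b$ satisfy
\begin{equation}\label{eq:numbers}
|st-ab|\le|a|\,|t-b|+|b|\,|s-a|+(|s|-|a|)_+(|t|-|b|)_+.
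\end{equation}
Indeed, let $s'$ be the point of $[-|a|,|a|]$ nearest to $s$, and $t'$ the point of
$[-|b|,|b|]$ nearest to $t$. Then $|s-s'|+|s'-a|=|s-a|$ and
\[
st-ab=s'(t-b)+b(s'-a)+t'(s-s')+(s-s')(t-t').
\]

Apply Theorem \ref{thm:chain} to $w=(u,v)$. For $\nu$-a.e. $x$, the conclusion of Lemma
\ref{lem:levels} holds, and $y_1,y_2$ have medians $a,b$ with $|a|\le u^\flat(x)$ and
$|b|\le v^\flat(x)$. Fix such an $x$, and let $p:=N_x(y_1)$, $q:=N_x(y_2)$, and
\[
A:=\int_\R(|t|-|a|)_+\,d\rho_x^u(t),\qquad B:=\int_\R(|t|-|b|)_+\,d\rho_x^v(t).
\]
By \eqref{eq:weight} we have $|a|+A\le u^\sharp(x)$ and $|b|+B\le v^\sharp(x)$. Lemma
\ref{lem:levels}, with $\psi(t)=(|t|-|a|)_+$ and $\psi(t)=(|t|-|b|)_+$ respectively, gives
\[
\int(|y_1|-|a|)_+^2\,d\sigma_x=2pA,\qquad\int(|y_2|-|b|)_+^2\,d\sigma_x=2qB.
\]
It follows that
\begin{equation}\label{eq:cross term}
\int(|y_1|-|a|)_+(|y_2|-|b|)_+\,d\sigma_x\le qA+pB.
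\end{equation}
Indeed, the integral vanishes if $pA=0$ or $qB=0$, and otherwise the Cauchy--Schwarz
inequality bounds it by $2\sqrt{pA\,qB}\le qA+pB$.

In the pinned case $z_x=(a,b)$, and in the free case we may test the infimum with $c=ab$.
Hence by \eqref{eq:numbers}, \eqref{eq:median formula} and \eqref{eq:cross term},
\begin{align*}
N_x(y_1y_2)
&\le\Phi_x(be_1+ae_2)+\int|y_1y_2-ab|\,d\sigma_x\\
&\le|a|\Big(\Phi_x(e_2)+\int|y_2-b|\,d\sigma_x\Big)
+|b|\Big(\Phi_x(e_1)+\int|y_1-a|\,d\sigma_x\Big)+qA+pB\\
&=(|a|+A)\,q+(|b|+B)\,p\\
&\le u^\sharp(x)N_x(y_2)+v^\sharp(x)N_x(y_1).
\end{align*}
Integrating over $W$ and using \eqref{eq:chain} and \eqref{eq:coordinates}, we obtain
\eqref{eq:main}.
\end{proof}

Suppose now that $X$ is a PI space and $u\in L^1_\loc(\Om)$. Let $\Om_u$ be the largest open
subset of $\Om$ in which $u$ is locally $\BV$. In $\Om_u$ we use Definition \ref{def:weight}
with two normalizations. We pass to the subsequences given by Theorem
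\ref{thm:PI facts}(c), and we take $\rho_x^u=\delta_{u^\vee(x)}$ at all $x\notin S_u$ where
$u^\vee(x)$ is finite. Then $u^\flat\le|u|^\vee$ $\HH$-a.e. in $\Om_u$, and
$u^\sharp=|u|^\vee$ $\HH$-a.e. in $\Om_u\setminus S_u$. The mean of $|t|$ over an interval is
at least a quarter of its maximum there, and so \eqref{eq:rho on jump} gives
\begin{equation}\label{eq:comparison}
\frac{\alpha}{4C_d}\,|u|^\vee\le u^\sharp\le|u|^\vee
\end{equation}
$\HH$-a.e. in $\Om_u$. We set $u^\sharp:=|u|^\vee$ on the exceptional set and on
$\Om\setminus\Om_u$, so that \eqref{eq:comparison} holds everywhere.

\begin{corollary}\label{cor:PI}
Let $X$ be a PI space and $u,v\in L^1_\loc(\Om)$. Then \eqref{eq:main} holds with the weights
$u^\sharp\le|u|^\vee$ and $v^\sharp\le|v|^\vee$ just defined, and $uv\in L^1_\loc(W)$ whenever
its right-hand side is finite.
\end{corollary}

\begin{proof}
Assume that the right-hand side is finite. By \eqref{eq:comparison}, Theorem \ref{thm:Lahti}
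applies in $W$. Thus $uv\in L^1_\loc(W)$ and \eqref{eq:Lahti} holds on $W$. On
$V:=W\cap\Om_u\cap\Om_v$ we use Theorem \ref{thm:main}; by \eqref{eq:null sets}, changing the
weights on an $\HH$-null set has no effect there. If $x\in W\setminus\Om_u$, then
$u^\sharp(x)=|u|^\vee(x)$. Moreover $\|Du\|(\{x\})=\infty$, which forces
$v^\sharp(x)=0=|v|^\vee(x)$. The same holds with $u$ and $v$ exchanged. So on $W\setminus V$
the weights in \eqref{eq:Lahti} are $u^\sharp$ and $v^\sharp$, and we add the two estimates.
\end{proof}

\begin{remark}\label{rmk:gain}
By \eqref{eq:rho on jump}, the inequality $u^\sharp\le|u|^\vee$ is strict at $\HH$-a.e. point
of $S_u\cap\Om_u$ where $u^\flat<|u|^\vee$. This gain occurs along the boundary of any set of
finite perimeter. Let $\chi_E\in\BV(W)$ with $W$ bounded. By Mazur's lemma, $\chi_E$ has an
optimal sequence $(u_i)$ converging $P(E,\cdot)$-a.e. to a function $c$ with values in
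$[0,1]$, and $(1-u_i)$ is optimal for $1-\chi_E$. Then $P(E,\cdot)$-a.e.,
\[
\chi_E^\sharp=\frac{1+c^2}{2},\qquad(1-\chi_E)^\sharp=\frac{1+(1-c)^2}{2}.
\]
One of these is at most $5/8$, whereas the weights in \eqref{eq:Lahti} both equal $1$.

In $\R^n$, Comi and Leonardi \cite{CL} construct optimal sequences that converge $\HH$-a.e. to
any prescribed Borel convex combination of $u^\wedge$ and $u^\vee$. For $u\ge0$ we can
therefore take $u^\flat=u^\wedge$ $\HH$-a.e. Since $\rho_x^u=\ell_x$ on the jump set in this
case, we get $u^\sharp=\overline u$, and \eqref{eq:main} becomes \eqref{eq:Volpert}.
\end{remark}

The exact formula also settles when \eqref{eq:Volpert} holds for functions of either sign.
Following \cite{BPR}, a PI space has the \emph{two-sidedness property} if
$\HH(\partial^*E\cap\partial^*E'\cap\partial^*(E\cup E'))=0$ for all disjoint sets $E,E'$ of
finite perimeter. All Carnot groups have this property \cite[Proposition 2.18]{BLP}.

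\begin{corollary}\label{cor:two-sided}
A PI space $X$ has the two-sidedness property if and only if \eqref{eq:Volpert} holds on open
sets for all $u,v\in L^1_\loc(X)$ of finite total variation.
\end{corollary}

\begin{proof}
Assume two-sidedness, and let $w=(u,v)$. If $K(x)$ has three points, enclose them in disjoint
boxes $I,I',I''$ from the proof of Theorem \ref{thm:chain PI}. Then
$x\in\partial^*E_I\cap\partial^*E_{I'}\cap\partial^*(E_I\cup E_{I'})$. Hence for $\HH$-a.e.
$x\in S_w$ we have $K(x)=\{\xi,\xi'\}$, and $N_x(F)$ is a fixed multiple of $|F(\xi)-F(\xi')|$.
By Theorem \ref{thm:PI facts}(b) we may assume that $|u|^\vee(x)$ and $|v|^\vee(x)$ are
finite. Then the preimage of each neighborhood of $K(x)$ has density one at $x$, so that
$(\overline u(x),\overline v(x))=(\xi+\xi')/2$. Consequently
$\xi_1\xi_2-\xi_1'\xi_2'=\overline u(x)(\xi_2-\xi_2')+\overline v(x)(\xi_1-\xi_1')$, and
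\[
N_x(y_1y_2)=N_x(\overline u(x)y_2+\overline v(x)y_1)
\le|\overline u(x)|N_x(y_2)+|\overline v(x)|N_x(y_1).
\]
By Theorem \ref{thm:chain PI} this also holds $\nu$-a.e. outside $S_w$. Integration gives
\eqref{eq:Volpert}.

Conversely, let $E,E'$ be disjoint sets of finite perimeter, and let
$u=v=\chi_E-\chi_{E'}$. Then $uv=\chi_{E\cup E'}$, and $\overline u=0$ on
$Z:=\partial^*E\cap\partial^*E'\cap\partial^*(E\cup E')$. By outer regularity,
\eqref{eq:Volpert} gives $\alpha\HH(Z)\le P(E\cup E',Z)=0$.
\end{proof}

\begin{example}\label{ex:sharp}
Let $a\ge0$. Let $\rho$ be a probability measure on $[0,\infty)$ whose density is a step
function with finitely many steps, nondecreasing to the left of $a$ and nonincreasing to the
right. Equivalently, $\rho=\sum_jm_j\mathcal L^1|_{J_j}$, where $m_j>0$ and $J_j$ is the
interval between $a$ and a number $s_j\ge0$, $s_j\ne a$. By Lemma \ref{lem:levels} and the
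proof of Theorem \ref{thm:chain PI}, the level distribution of a nonnegative $\BV$ function
in a PI space has this form, for some $a$, at $\HH$-a.e. jump point. We construct a case of
equality in \eqref{eq:main} with the data $(a,\rho)$.

Let $X$ consist of unit segments joined at a common endpoint $o$, with the path metric. On
each segment $\mu$ is a weight times length, and $(u,v)$ is constant, as follows.
\begin{itemize}
\item For each $s_j>a$ there is one segment of weight $m_j$, with value $(s_j,s_j)$.
\item For each $s_j<a$ there are two segments of weight $m_j$, with values $(s_j,a)$ and
$(a,s_j)$.
\item One more segment, with value $(a,a)$, outweighs all the others together.
\end{itemize}
This is a PI space. Let $f$ equal $f_\Gamma$ on the segment $\Gamma$, whose weight is
$m_\Gamma$. If locally Lipschitz functions $h_i$ converge to $f$ in $L^1$ on a neighborhood
$W$ of $o$, then
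\[
\int_W\lip h_i\,d\mu\ge\sum_\Gamma m_\Gamma|f_\Gamma-h_i(o)|-\varepsilon_i,
\qquad\varepsilon_i\to0.
\]
Piecewise linear functions attain this bound, with any given value at $o$. The sum is minimal
exactly when $h_i(o)$ is the value $f_0$ on the heavy segment. Hence
$\|Df\|=\sum_\Gamma m_\Gamma|f_\Gamma-f_0|\,\delta_o$, and $h_i(o)\to f_0$ for every optimal
sequence. Applying this to $u$, $v$ and their superlevel sets, we find
\[
\|Du\|=\|Dv\|=\delta_o,\qquad u^\flat(o)=v^\flat(o)=a,\qquad\rho_o^u=\rho_o^v=\rho.
\]
Applying it to $uv$, we find
\[
\|D(uv)\|(X)=\sum_{s_j>a}m_j(s_j^2-a^2)+2\sum_{s_j<a}m_ja(a-s_j)
=2\int\max\{t,a\}\,d\rho=u^\sharp(o)+v^\sharp(o).
\]
So any weight that is computed from the pair $(u^\flat(x),\rho_x^u)$ and satisfies the Leibniz
rule in all PI spaces is at least \eqref{eq:weight} at each of these pairs $(a,\rho)$. The
construction extends Lahti's example on the coordinate cross \cite{L}, in which $a=1$ and
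$\rho$ is uniform on $[0,1]$.
\end{example}

\begin{example}\label{ex:noPI}
Let $X\subset\R^2$ consist of the segment $[-1,1]\times\{0\}$ and the points $(0,2^{-k})$,
$k\in\N$, with the Euclidean metric. Let $\mu$ be length on the segment plus an atom of mass
$2^{-k/2}$ at each $(0,2^{-k})$. Let $u=v=\chi_{\{x_1>0\}}$. As on the real line,
$\|D(uv)\|=\|Du\|=\delta_0$. Since $\mu(B(0,r))/r\to\infty$ as $r\to0$, we have
$|u|^\vee(0)=0$. So the right-hand side of \eqref{eq:Lahti} vanishes, and that inequality
fails. On the other hand, the optimal sequence $u_i=\min\{1,i(x_1)_+\}$ gives $u^\flat(0)=0$
and $u^\sharp(0)=1/2$, and \eqref{eq:main} is an equality.
\end{example}

\begin{remark}
In \cite{L}, the two terms on the right of \eqref{eq:Lip product} are estimated separately,
and each coefficient is bounded in the limit by an upper approximate limit. This step needs
the fine properties of $\BV$ functions in PI spaces. In \eqref{eq:key} we keep the limits
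$c(x)$ and $\lambda_x$ themselves, and they exist in any space. Because $\lambda_x$ has mass
exactly $N_x(F)$, the inequality becomes the equality \eqref{eq:center equality}, and this is
why the resulting chain rule is exact.
\end{remark}

\begin{thebibliography}{99}

\bibitem{A} L. Ambrosio,
\emph{Fine properties of sets of finite perimeter in doubling metric measure spaces},
Set-Valued Anal. 10 (2002), 111--128.

\bibitem{ADM} L. Ambrosio and G. Dal Maso,
\emph{A general chain rule for distributional derivatives},
Proc. Amer. Math. Soc. 108 (1990), 691--702.

\bibitem{AD} L. Ambrosio and S. Di Marino,
\emph{Equivalent definitions of BV space and of total variation on metric measure spaces},
J. Funct. Anal. 266 (2014), 4150--4188.

\bibitem{AMP} L. Ambrosio, M. Miranda, Jr., and D. Pallara,
\emph{Special functions of bounded variation in doubling metric measure spaces},
Quad. Mat. 14 (2004), 1--45.

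\bibitem{APS} L. Ambrosio, E. Pasqualetto, and N. Shanmugalingam,
\emph{On the equivalence of BV notions in metric measure spaces}, arXiv:2606.22899.

\bibitem{BLP} P. Bonicatto, P. Lahti, and E. Pasqualetto,
\emph{A topological characterization of indecomposable sets of finite perimeter},
arXiv:2512.18319.

\bibitem{BPR} P. Bonicatto, E. Pasqualetto, and T. Rajala,
\emph{Indecomposable sets of finite perimeter in doubling metric measure spaces},
arXiv:1907.10869.

\bibitem{BG1} C. Brena and N. Gigli,
\emph{Calculus and fine properties of functions of bounded variation on RCD spaces},
arXiv:2204.04174.

\bibitem{BG2} C. Brena and N. Gigli, \emph{Local vector measures}, arXiv:2206.14864.

\bibitem{BNP} C. Brena, F. Nobili, and E. Pasqualetto,
\emph{Maps of bounded variation from PI spaces to metric spaces}, arXiv:2306.00768.

\bibitem{CL} G. E. Comi and G. P. Leonardi,
\emph{Measures in the dual of BV: perimeter bounds and relations with divergence-measure
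fields}, arXiv:2407.06224.

\bibitem{FOT} M. Fukushima, Y. Oshima, and M. Takeda,
\emph{Dirichlet forms and symmetric Markov processes}, 2nd ed., de Gruyter, Berlin, 2011.

\bibitem{KKST} J. Kinnunen, R. Korte, N. Shanmugalingam, and H. Tuominen,
\emph{Pointwise properties of functions of bounded variation in metric spaces},
Rev. Mat. Complut. 27 (2014), 41--67.

\bibitem{L} P. Lahti,
\emph{A sharp Leibniz rule for BV functions in metric spaces}, arXiv:1811.07713.

\bibitem{L-SP} P. Lahti,
\emph{Strict and pointwise convergence of BV functions in metric spaces}, arXiv:1612.06447.

\bibitem{M} M. Miranda, Jr.,
\emph{Functions of bounded variation on ``good'' metric spaces},
J. Math. Pures Appl. (9) 82 (2003), 975--1004.

\bibitem{RS} F. Rindler and G. Shaw,
\emph{Liftings, Young measures, and lower semicontinuity}, arXiv:1708.04165.

\bibitem{Vol} A. I. Vol'pert,
\emph{Spaces BV and quasilinear equations}, Mat. Sb. (N.S.) 73 (115) (1967), 255--302.

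\end{thebibliography}

\end{document}
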